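# Minimax Robust Large Volatility Matrix Estimation under Heavy-Tailed Microstructure Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Shin, Kim and Fan estimate each entry of an integrated volatility matrix from $n$ noisy, non-synchronized prices with error of order $(n^{-1/2}\log\delta^{-1})^{(\alpha-1)/\alpha}$ and confidence $1-\delta$, when the noise has $2\alpha$ moments and $1<\alpha\le2$. We show that the loss for $\alpha<2$ is avoidable, and we determine the minimax rate for every tail index. The sub-Gaussian rate $n^{-1/4}\sqrt{\log\delta^{-1}}$ needs no moment if the noise is i.i.d. It needs only two moments if the law of the noise changes over time or depends on the price. Below two moments, these two kinds of noise have different rates, with exponents $(2\alpha-1)/(5\alpha-1)$ and $(2\alpha-1)/(4\alpha)$. When the jump activity index is below one, the upper and lower bounds match up to constants in the sample size, the dimension and the confidence level. One estimator attains all three rates without knowing the tail index or the type of noise, at the cost of adding $\log\log n$ to $\log\delta^{-1}$.

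## 1 Introduction

Large volatility matrix estimators, such as principal orthogonal complement thresholding (POET; Fan et al., 2013), regularize a preliminary estimator of the integrated volatility matrix $\Gamma$. Their accuracy is governed by the deviation probabilities of the entries of that input. Under microstructure noise, multi-scale and pre-averaging estimators converge at the rate $n^{-1/4}$ (Zhang, 2006; Jacod et al., 2009), which is optimal for Gaussian noise (Gloter and Jacod, 2001). Tao et al. (2013) gave a high-dimensional minimax theory for sub-Gaussian noise.

Fan and Kim (2018) obtained sub-Gaussian concentration from four moments of the noise. Shin, Kim and Fan (2023), henceforth SKF, allowed $2\alpha$ moments with $\alpha>1$. For $\alpha\le2$, their adaptive robust pre-averaging (ARP) estimator has error $(n^{-1/2}\log\delta^{-1})^{(\alpha-1)/\alpha}$. The exponent vanishes as $\alpha\downarrow1$. Chang et al. (2018) obtained an $O_P(n^{-1/4})$ error for one continuous price and i.i.d. noise with finite variance, without an exponential deviation bound. Meanwhile, Donker van Heel and Shephard (2026) report that the noise in trade data can have infinite variance, and SKF find that tails vary across assets and over time. It is therefore natural to ask for the best possible accuracy at every tail index, including when the noise is not identically distributed.

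In this paper, we answer this question. With $p$ assets, put $\ell=\log(p/\delta)$. The smallest max-norm error that can be guaranteed with probability $1-\delta$ has the following order, capped at one.

| Noise | $2\alpha\ge2$ | $1\le2\alpha<2$ |
|---|---|---|
| i.i.d. (no moment is needed) | $n^{-1/4}\sqrt\ell$ | $n^{-1/4}\sqrt\ell$ |
| centered, with time-varying law | $n^{-1/4}\sqrt\ell$ | $(\ell^{3\alpha-1}/n^{2\alpha-1})^{1/(5\alpha-1)}$ |
| centered given the price | $n^{-1/4}\sqrt\ell$ | $(\ell^{3\alpha-1}/n^{2\alpha-1})^{1/(4\alpha)}$ |

For example, with three moments the ARP rate $n^{-1/6}$ improves to $n^{-1/4}$. With $3/2$ moments, which the ARP theory does not cover, the three rows give $n^{-1/4}$, $n^{-2/11}$ and $n^{-1/6}$.

Our estimator passes returns through a sine function before pre-averaging, and multiplies statistics built from disjoint observations. Several ingredients are known. Mykland and Zhang (2016) apply robust estimation within pre-averaging windows. Jacod and Todorov (2014) and Chang et al. (2018) estimate volatility through characteristic functions, and our estimate of the characteristic function of the noise follows the latter. We also use jump thresholding (Mancini, 2009), confidence-dependent truncation (Catoni, 2012) and Lepski's (1990) selection method. Hiding a shift of the mean in rare outliers is a standard lower-bound device (Devroye et al., 2016). The new feature of our lower bounds is that the hidden shift is a process that imitates volatility.

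Section 2 describes the model and Section 3 constructs the estimator. Section 4 states the upper and lower bounds. Section 5 treats adaptation and large matrices, and Section 6 concludes. All proofs are in the Appendix.

## 2 The model setup

We write $\|A\|_{\max}=\max_{i,j}|A_{ij}|$ for a matrix and $\|Z\|_\ell=(E|Z|^\ell)^{1/\ell}$ for a random variable. Two constants, $\nu\ge1$ and $r\in[0,2)$, are fixed. The symbols $C$ and $O(\cdot)$ stand for nonrandom bounds that depend only on them, unless stated otherwise.

The log-prices are adapted to a filtration $(\mathcal F_t)_{t\in[0,1]}$ and follow
$$dX(t)=\mu(t)\,dt+\sigma^\top(t)\,dW_t+dJ(t),\qquad \gamma(t)=\sigma^\top(t)\sigma(t).$$
Here $J_i$ is the sum of the jumps of $X_i$ larger than one in absolute value and the compensated sum of its other jumps. The jump measure of $X_i$ has compensator $F_{i,t}(dx)\,dt$. The target is $\Gamma=\int_0^1\gamma(t)\,dt$, and we put $\mathcal F=\mathcal F_1$.

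We use the generalized sampling times $0=\tau_0<\dots<\tau_n=1$ of Aït-Sahalia et al. (2010). Asset $i$ is observed at some $\tau_{i,k}\in(\tau_{k-1},\tau_k]$, giving
$$Y_{i,k}=X_i(\tau_{i,k})+\epsilon_{i,k},\qquad i=1,\dots,p,\quad k=1,\dots,n.$$
The times are deterministic. Times independent of the prices and the noise are covered by conditioning.

## 3 Sine pre-averaging realized volatility estimator

Fix a confidence parameter $\ell\ge4$. Call an integer $K$ *admissible* if $\sqrt n\le K<n/\ell$, and put
$$m=n/K,\qquad \Delta=\sqrt{\ell/m}<1,\qquad L=\log(e/\Delta).$$
For a frequency $u>0$, a starting index $1\le s\le n-4K+1$ and a parity $b\in\{0,1\}$, define
$$Z^b_{i,s}(u)=\frac1\lambda\sum_{l=0}^{K-1}\sin\{u(Y_{i,s+b+2l+2K}-Y_{i,s+b+2l})\},\qquad \lambda=\frac{Ku}{\sqrt m}.\tag{3.1}$$
As $u\to0$, this becomes a pre-averaged return with triangular weights. We use three *levels* of the frequency, one for each noise class of Section 4:
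$$\text{level I: } u=\frac1{2\nu};\qquad \text{level H: }\lambda=\sqrt\Delta;\qquad \text{level D: }\lambda=\Delta .$$
We write $u_\star$ and $\lambda_\star$ for their values at level $\star$.

Jumps are detected at a second frequency $\tilde u$. At level I we take $\tilde u=u$. At levels H and D we take $\tilde u=u\lceil\sqrt L/\lambda\rceil$, so that $\tilde\lambda=K\tilde u/\sqrt m$ lies in $[\sqrt L,2\sqrt L]$. For a constant $c_T$, let
$$V^b_{i,s}=Z^b_{i,s}(u)\,\mathbf 1\{|Z^b_{i,s}(\tilde u)|\le c_T\sqrt L\},\qquad Q_{ij,s}=(-\Delta^{-1})\vee(V^0_{i,s}V^1_{j,s})\wedge\Delta^{-1}.$$
The two factors use disjoint observations. Hence no noise variable is squared, and no noise variance has to be estimated.

The noise damps the sine by a multiplicative factor. To correct for this, put
$$R_i(u)=\sum_{k=1}^{n-1}\bigl[1-\cos\{u(Y_{i,k+1}-Y_{i,k})\}\bigr].$$
Let $\hat\kappa_i=\frac14\vee\{1-R_i(u)/(n-1)\}$ at level I, and $\hat\kappa_i=1$ at levels H and D. The sine pre-averaging realized volatility (SPV) estimator at level $\star$ is
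$$\hat\Gamma^\star_{ij}(K)=\frac{3}{4n\hat\kappa_i\hat\kappa_j}\sum_{s=1}^{n-4K+1}Q_{ij,s}.\tag{3.2}$$
We compute it for $i\le j$ and complete the matrix by symmetry.

## 4 Theoretical properties of the SPV estimator

**Assumption 1.**

(a) For all $i$ and $t$, we have $|\mu_i(t)|\le\nu$, $\gamma_{ii}(t)\le\nu$ and $\int(|x|^r\wedge1)F_{i,t}(dx)\le\nu$.

(b) $\max_k(\tau_k-\tau_{k-1})\le\nu/n$.

(c) Given $\mathcal F$, the vectors $(\epsilon_{1,k},\dots,\epsilon_{p,k})$, $k=1,\dots,n$, are independent.

**Assumption 2.** The noise belongs to one of the following classes, where $\alpha\ge1/2$.

- **Class I (identically distributed).** The law of $\epsilon_{i,k}$ given $\mathcal F$ is nonrandom and free of $k$, and $P(|\epsilon_{i,k}|>\nu)\le1/8$.
- **Class H (heterogeneous).** The law of $\epsilon_{i,k}$ given $\mathcal F$ is nonrandom, $E\epsilon_{i,k}=0$ and $E|\epsilon_{i,k}|^{2\alpha}\le\nu^{2\alpha}$.
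- **Class D (dependent on the price).** $E(\epsilon_{i,k}\mid\mathcal F)=0$ and $E(|\epsilon_{i,k}|^{2\alpha}\mid\mathcal F)\le\nu^{2\alpha}$.

**Remark 1.** Every distribution satisfies the bound in class I for some $\nu$. Class D contains class H and allows price-dependent noise in the manner of Jacod et al. (2009). Dependence across assets is unrestricted. An entry $(i,j)$ uses only assets $i$ and $j$, so with asset-specific indices one may take $\alpha=\alpha_i\wedge\alpha_j$.

**Remark 2.** The noise of SKF is i.i.d., and their Assumption 1(c) bounds its variance. It therefore lies in all three classes with $\alpha=1$. Their proof uses their jump condition, Assumption 1(e), with a bound that is uniform in $n$. For a fixed Lévy measure this means finite activity, which is our case $r=0$.

Put $\bar\alpha=\alpha\wedge1$ and $\Lambda=\ell^{3\bar\alpha-1}/n^{2\bar\alpha-1}$. The three rates are
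$$\Delta_{\rm I}=1\wedge n^{-1/4}\sqrt\ell,\qquad \Delta_{\rm H}=1\wedge\Lambda^{1/(5\bar\alpha-1)},\qquad \Delta_{\rm D}=1\wedge\Lambda^{1/(4\bar\alpha)}.\tag{4.1}$$
They coincide when $\alpha\ge1$. Jumps enter through the increasing function
$$\mathcal E(x)=x+\{x^2\log(e/x)/\ell\}^{1-r/2},\qquad 0<x\le1,$$
which satisfies $\mathcal E(tx)\le t^2\mathcal E(x)$ for $1\le t\le1/x$.

**Theorem 1 (Upper bound).** *Let Assumption 1 hold, let the noise be in class $\star\in\{{\rm I,H,D}\}$, and let $c_T$ be a sufficiently large constant depending only on $\nu$ and $r$. Put $\hat\Gamma=\hat\Gamma^\star(K)$ with $K=\lceil n\Delta_\star^2/\ell\rceil$ if $\Delta_\star<1/2$, and $\hat\Gamma=0$ otherwise. Then, for all $n$, $\ell\ge4$, $i$ and $j$,*
$$P\{|\hat\Gamma_{ij}-\Gamma_{ij}|\le C\,\mathcal E(\Delta_\star)\}\ge1-e^{-\ell}.$$

If $r<1$, then $\mathcal E(\Delta_\star)\le C\Delta_\star$. The same holds for $r=1$ when $\ell\ge c\log n$, with $C$ depending also on $c$. This is the range of confidence levels considered by SKF. In their setting, Theorem 1 therefore gives
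$$P\bigl\{|\hat\Gamma_{ij}-\Gamma_{ij}|\le C(n^{-1/2}\log\delta^{-1})^{1/2}\bigr\}\ge1-\delta .$$
The exponent $(\alpha_{ij}-1)/\alpha_{ij}$ in their Theorems 1 and 3 is replaced by $1/2$, whatever the tail indices are. The next result shows that none of the three rates can be improved.

**Theorem 2 (Lower bound).** *Let $n,p\ge1$, $0<\delta\le1/4$ and $\ell=\log(p/\delta)$. For each class $\star$ there is a constant $c>0$, depending only on $\alpha$, such that every estimator $\hat\Gamma$ satisfies*
$$\sup P\{\|\hat\Gamma-\Gamma\|_{\max}\ge c\,\Delta_\star\}>\delta .$$
*The supremum is over the models of class $\star$ that satisfy Assumption 1. It may be restricted to independent assets with constant volatility, no drift, no jumps and $\tau_{i,k}=k/n$.*

**Remark 3.** Theorem 1 does not contradict the lower bound in Theorem 2 of SKF. That bound concerns $T_{ij}=\Gamma_{ij}+\rho_{ij}$, where $\rho_{ij}$ is proportional to the noise covariance. The two models in its proof have the same $\Gamma$. It shows that the noise covariance is hard to estimate, and (3.2) never estimates it.

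**Remark 4.** The source of the three rates can be seen informally. For $\alpha<1$, the sine at frequency $u$ gives the noise a variance of order $u^{2\alpha-2}$ and a bias of order $u^{2\alpha-1}$. In class I the bias vanishes, because differences of the noise are symmetric. In class H the bias is nonrandom, so only its square affects the mean of the estimator. In class D it can be correlated with the returns, so it enters linearly. At $\alpha=1/2$, uniformly consistent estimation is impossible in classes H and D.

## 5 Application to large volatility matrix estimation

### 5.1 Adaptation to the tail index and the noise class

Fix $(i,j)$. Let $\mathcal K$ be the set of admissible integers of the form $2^k\lceil\sqrt n\rceil$, $k\ge0$. For $K\in\mathcal K$, say that level $\star\in\{{\rm D,H}\}$ *passes* if
$$R_i(u_\star)\vee R_j(u_\star)\le c_V\,m\lambda_\star^2 .\tag{5.1}$$
Use level D if it passes. Otherwise use level H if it passes, and use level I if neither does. Let $\mathcal I_K$ be the closed interval of radius $c_L\mathcal E(\Delta)$ centered at the resulting estimate.

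Starting from $[-\nu,\nu]$, intersect the intervals $\mathcal I_K$ in decreasing order of $K$. Stop just before the intersection would become empty. Let $\hat\Gamma^{\rm ad}_{ij}$ be the midpoint of the last intersection.

**Theorem 3 (Adaptive upper bound).** *There are constants $c_V,c_T,c_L$, depending only on $\nu$ and $r$, with the following property. Under Assumption 1, for every class $\star$, every $\alpha\ge1/2$, $n\ge2$ and $\ell\ge4$,*
$$P\{|\hat\Gamma^{\rm ad}_{ij}-\Gamma_{ij}|\le C\,\mathcal E(\Delta_\star)\}\ge1-4e^{-\ell}\log_2n .$$

The procedure does not estimate a tail index. In particular, it does not need the Pareto-tail condition that SKF impose for that purpose.

### 5.2 The minimax rate in the max norm

**Corollary 1.** *Let $0<\delta\le1/4$. Suppose that $r<1$, or that $r=1$ and $p/\delta\ge n^c$ for a fixed $c>0$. In class $\star$, the smallest $t$ for which some estimator has $\sup P\{\|\hat\Gamma-\Gamma\|_{\max}>t\}\le\delta$ is of exact order $\Delta_\star$, evaluated at $\ell=\log(p/\delta)$. The constants are free of $n$, $p$ and $\delta$. If $p/\delta\ge\log n$, a single estimator attains this order in all classes and for all $\alpha$.*

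This follows from Theorem 2 and a union bound over the entries. Use the parameter $4\log(p/\delta)$ in Theorem 1, and $4+\log(p^2\delta^{-1}\log_2n)$ in Theorem 3.

Take $\delta=1/p$, with $p\ge n^c$ and $r\le1$. In class I, and in the other classes when $\alpha\ge1$, the max-norm error is at most $C(n^{-1/2}\log p)^{1/2}$. This is the input condition (5.2) in Proposition 1 of SKF with $\alpha_{\min}=2$. Under the factor and sparsity conditions of that proposition, POET applied to $\hat\Gamma^{\rm ad}$ thus has the error bounds that they obtain from four moments.

## 6 Conclusion

We have determined the minimax deviation rate for integrated volatility matrices under heavy-tailed noise. The critical number of moments is two, and below it the rate depends on the structure of the noise.

Some questions remain open. For jumps of infinite variation, which slow estimation even without noise (Jacod and Reiss, 2014), Theorems 1 and 3 hold, but we do not claim that they are sharp. The tuning constants depend on $\nu$ and $r$, and we have not optimized them or studied them numerically. Noise that is serially dependent given the price is not covered.

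## A Appendix

### A.1 Preliminaries

Put $q=2\bar\alpha\in[1,2]$ and $\phi_{i,k}(u)=E(e^{\mathrm iu\epsilon_{i,k}}\mid\mathcal F)$. Since $|e^{\mathrm ix}-1-\mathrm ix|\le2|x|^q$, in classes H and D we have
$$|1-\phi_{i,k}(u)|\le2\nu^2u^q .\tag{A.1}$$
Let $\theta=n^{1-q}m^{(3q-2)/2}=\Lambda\Delta^{2-3q}$. For $\Delta<1$ and $\star\in\{{\rm H,D}\}$, substitution gives
$$Ku^q=\lambda^q\theta,\qquad\qquad \Delta\ge\Delta_\star\iff\theta\le\lambda_\star^{2-q}.\tag{A.2}$$
The inequality $\theta\le1$ forces $m\le n^{(2q-2)/(3q-2)}\le\sqrt n$. Applying this with $m=\ell/\Delta_\star^2$, when $\Delta_\star<1$, shows that $\Delta_\star\ge\Delta_{\rm I}$.

A jump larger than one occurs in $(t,t+h]$ with conditional probability at most $\nu h$. Doob's inequality for the remaining part gives
$$E\Bigl[1\wedge\sup_{t\le t'\le t+h}|X_i(t')-X_i(t)|^2\Bigm|\mathcal F_t\Bigr]\le Ch.\tag{A.3}$$

**Lemma 1.** *Let $(\mathcal G_k)$ be a filtration, $B$ a constant and $\ell\ge2$.*

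*(a) Let $d_k$ be martingale differences with $|d_k|\le B$ and $\sum E(d_k^2\mid\mathcal G_{k-1})\le v$, where $v$ is $\mathcal G_0$-measurable. Then $\|\sum d_k\|_\ell\le C(\sqrt{\ell\|v\|_\ell}+\ell B)$.*

*(b) Let $N_k\in[0,B]$ be adapted, with $\sum E(N_k\mid\mathcal G_{k-1})\le v$ for a constant $v$. Then $\|\sum N_k\|_\ell\le C(v+\ell B)$.*

**Proof.** Freedman's (1975) inequality gives $P(|\sum d_k|\ge t\mid\mathcal G_0)\le2\exp\{-t^2/(2v+2Bt/3)\}$. Integrating this proves (a). For (b), center the $N_k$ and apply (a) with the variance bound $Bv$. ∎

We convert moment bounds to deviation bounds through $P(|Z|>e\|Z\|_\ell)\le e^{-\ell}$.

**Lemma 2.** *There is a constant $c_V\ge1$ such that the following hold for admissible $K$. Put $\rho_i(u)=\sum_{k=1}^n(1-|\phi_{i,k}(u)|)$.*

*(a) In class $\star\in\{{\rm H,D}\}$ with $\Delta\ge\Delta_\star$, we have $P\{R_i(u_\star)>c_Vm\lambda_\star^2\}\le e^{-\ell}$.*

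*(b) In class I or H, and at level H or D, if $\rho_i(u)>64c_Vm\lambda^2$, then $P\{R_i(u)\le c_Vm\lambda^2\}\le e^{-\ell}$.*

*(c) In class I at level I, $\kappa_i:=|\phi_{i,1}(u)|^2\ge1/4$ and $\|\hat\kappa_i-\kappa_i\|_\ell\le C\Delta$.*

**Proof.** Write $Y_{i,k+1}-Y_{i,k}=x_k+\eta_k$, the sum of a price increment and a noise increment. By (A.3) and Lemma 1(b), $\|\sum 1\wedge x_k^2\|_\ell\le C\ell$. Given $\mathcal F$, the $\eta_k$ with $k$ of one parity are independent. At every level, $u\le1$. At levels H and D, $m\lambda^2\ge\ell$.

(a) We have $1-\cos u(x_k+\eta_k)\le4(1\wedge x_k^2)+2(1-\cos u\eta_k)$. By (A.1) and (A.2), the conditional means of $1-\cos u\eta_k$ sum to at most $Cnu^q\le Cm\lambda^2$. Lemma 1(b), applied to each parity, gives $\|R_i\|_\ell\le Cm\lambda^2$.

(b) We have $E(R_i\mid\mathcal F)\ge\sum_k(1-|\phi_{i,k}\phi_{i,k+1}|)\ge\rho_i/2$. So one of the two parity sums has conditional mean at least $\rho_i/4$. Its terms are conditionally independent and lie in $[0,2]$. Chernoff's bound gives $P(R_i\le\rho_i/8)\le e^{-\rho_i/64}\le e^{-\ell}$.

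(c) We have $\operatorname{Re}\phi_{i,1}(u)\ge\frac78\cos\frac12-\frac18\ge\frac12$. Also $E\{\cos u(x_k+\eta_k)\mid\mathcal F\}=\kappa_i\cos ux_k$. Lemma 1(a), applied to each parity, gives $\|\hat\kappa_i-\kappa_i\|_\ell\le C(\sqrt{\ell/n}+\ell/n)\le C\Delta$. ∎

### A.2 Proof of Theorem 1

We prove a slightly stronger statement, which is needed for Theorem 3.

**Proposition 1.** *Let $K$ be admissible and let $c_T$ be a sufficiently large constant. Then the estimator (3.2) satisfies $\|\hat\Gamma_{ij}-\Gamma_{ij}\|_\ell\le C\mathcal E(\Delta)$ in each of the following situations.*

- *(S1) Class $\star$, level $\star$ and $\Delta\ge\Delta_\star$.*
- *(S2) Class I, level H or D, and $\rho_i(u)\vee\rho_j(u)\le64c_Vm\lambda^2$.*
- *(S3) Class H, level D, $\Delta\ge\Delta_{\rm H}$ and $\rho_i(u)\vee\rho_j(u)\le64c_Vm\lambda^2$.*

If $\Delta_\star<1/2$, the $K$ of Theorem 1 is admissible and has $\Delta_\star\le\Delta\le\sqrt2\Delta_\star$. So Theorem 1 follows from (S1). If $\Delta_\star\ge1/2$, it follows from $|\Gamma_{ij}|\le\nu$.

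Since $|\hat\Gamma_{ij}|\le12/\Delta$, in proving Proposition 1 we may assume that $\Delta$ is below a small constant. Put
$$a=\sqrt{L/m},\qquad \mathcal J=a^{2-r},\qquad \mathcal E=\mathcal E(\Delta)=\Delta+\mathcal J .$$
We repeatedly use $K\ge m$, $\ell=m\Delta^2$, $a^2\le L\Delta^2\le1$, $L^2\le C\Delta^{-1/2}$ and $L\mathcal J\le C$.

Window $s$ uses the indices $s,\dots,s+4K-1$. It lies in the interval $\mathcal T_s=(\tau_{s-1},\tau_{s+4K-1}]$, whose length is at most $4\nu/m$. Write $E_s$ and $P_s$ for conditioning on $\mathcal F_{\tau_{s-1}}$. A subscript $i$ refers to asset $i$ with parity 0, and a subscript $j$ to asset $j$ with parity 1, also when $i=j$. Statements without a subscript hold for both.

Replacing the sine by the identity and $Y$ by $X$ in (3.1) gives $\bar X=\sqrt m\int h_s\,dX$. Here $h_s$ is deterministic, takes values in $[0,1]$ and is supported on $\mathcal T_s$. Decompose $X$ into four parts:

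- the continuous martingale $M^c$;
- the compensated sum $M^d$ of the jumps of size at most $a$;
- the jumps larger than $a$;
- a drift, whose density is bounded by $C(1+a^{1-r})$.

Define
$$G^c=\sqrt m\int h_s\,dM^c,\quad G^d=\sqrt m\int h_s\,dM^d,\quad G=G^c+G^d,\quad S_s=m\int h_{i,s}h_{j,s}\gamma_{ij}\,dt .$$
Let $\Omega_s$ be the event that both prices have oscillation at most one on $\mathcal T_s$. Let $A_s$ be the event that, on $\mathcal T_s$ and for both assets, no jump exceeds $a$, the oscillation of $M^c$ is at most $8\nu a$, and that of $M^d$ is at most $a$. Finally, put $\Psi_s=(1+G_i^4+G_j^4)\mathbf 1_{A_s}$.

**Lemma 3.**

*(a) On $A_s$, the oscillation of $X$ is at most $Ca$, $|G|\le C\sqrt L$ and $|\bar X-G|\le C\mathcal E$. In particular, $A_s\subset\Omega_s$.*

*(b) $P_s(\Omega_s^c)\le C/m$, $E_s\Psi_s\le C$ and $E_s[(L+G_i^2+G_j^2)\mathbf 1_{A_s^c}]\le C\mathcal E$.*

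*(c) $E_sG=0$, $|S_s|\le C$, $|E_s(G_iG_j-S_s)|\le C\mathcal E$ and $|\frac3{4n}\sum_sS_s-\Gamma_{ij}|\le C/m$.*

**Proof.** (a) The drift has variation at most $C(1+a^{1-r})/m$ on $\mathcal T_s$. Since $m^{-1/2}\le a\wedge\Delta$, this is at most $C\mathcal E/\sqrt m\le Ca$. Each of $\bar X$, $G^c$ and $G^d$ is $\sqrt m$ times an average of increments within $\mathcal T_s$. The claims follow.

(b) The first bound follows from (A.3). A jump larger than $a$ has conditional probability at most $Ca^{-r}/m=C\mathcal J/L$. Since $d\langle M^d\rangle\le\nu\mathcal J\,dt$, we have $E_s(G^d)^2\le C\mathcal J$. By Doob's inequality, the oscillation of $M^d$ exceeds $a$ with probability at most $C\mathcal J/L$. By the exponential inequality for continuous martingales, that of $M^c$ exceeds $8\nu a$ with probability at most $2e^{-2L}\le\Delta^2$. Hence $LP_s(A_s^c)\le C\mathcal E$.

The Burkholder–Davis–Gundy inequality gives $E_s(G^c)^4\le C$. On $A_s$ we have $(G^d)^4\le L(G^d)^2$. Thus $E_s\Psi_s\le C(1+L\mathcal J)\le C$. Finally,
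$$E_s[(G^c)^2\mathbf 1_{A_s^c}]\le64\nu^2LP_s(A_s^c)+E_s\bigl[(G^c)^2\mathbf 1\{|G^c|>8\nu\sqrt L\}\bigr]\le C\mathcal E,$$
where the last expectation is at most $C\Delta$ by the Cauchy–Schwarz inequality.

(c) The first two claims are immediate. By orthogonality and the Itô isometry, $E_s(G_iG_j-S_s)=E_s(G_i^dG_j^d)=O(\mathcal J)$.

Let $g(x)=(1-|x-1|)_+$. For $t\in(\tau_{k-1},\tau_k]$, counting the increments that contain $t$ gives $h_s(t)=g\{(k-s)/(2K)\}+O(1/K)$. Hence $\sum_sh_{i,s}(t)h_{j,s}(t)=4K/3+O(1)$ when $4K\le k\le n-4K+1$. The remaining times have measure $O(1/m)$, and there the sum lies in $[0,4K]$. The last claim follows. ∎

Write $Z=Z(u)$, $\tilde Z=Z(\tilde u)$, $z=E(Z\mid\mathcal F)$ and $\xi=Z-z$. Let $\Phi(x)=x^2\wedge(|x|/\Delta)$. Let $\kappa$ be as in Lemma 2(c) at level I, and $\kappa=1$ otherwise. By Assumption 1(c), $(Z_i,\tilde Z_i)$ and $(Z_j,\tilde Z_j)$ are independent given $\mathcal F$.

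**Lemma 4.** *In situations (S1)–(S3), the following hold with constants free of $c_T$.*

*(a) On $\Omega_s$, $P(|\tilde Z-z|\ge t\mid\mathcal F)\le2\exp(C_0L-t\sqrt L)$ for all $t>0$.*

*(b) On $A_s$, $|z-\kappa G-B|\le C\mathcal E$, where $B$ is nonrandom and $|B|\le C\sqrt\Delta$.*

*(c) There are nonrandom $\omega_s\in[1,C\Delta^{-1/2}]$ with $\sum_s\omega_s\le Cn$ and $E(\xi^2\mid\mathcal F)\le C\omega_s$. Moreover, $E\{\Phi(\xi_i\xi_j)\mid\mathcal F\}\le C$.*

**Proof.** Write the $K$ returns in (3.1) as $x_k+\eta_k$, where now $\eta_k=\epsilon_{k+2K}-\epsilon_k$. They are independent given $\mathcal F$. Put $\varphi_k=\phi_{k+2K}\overline{\phi_k}$. Then
$$E\{\sin u(x_k+\eta_k)\mid\mathcal F\}=\operatorname{Im}(\varphi_ke^{\mathrm iux_k}),\qquad \operatorname{Var}\{\sin u(x_k+\eta_k)\mid\mathcal F\}\le1-|\varphi_k|^2.\tag{A.4}$$

*The mean at level I.* Here $\varphi_k=\kappa$, so $z=\kappa\lambda^{-1}\sum\sin ux_k$. On $A_s$, we get $|z-\kappa\bar X|\le C\sqrt m\,a^3\le C\Delta$. With Lemma 3(a), this proves (b) with $B=0$. Moreover, $\tilde Z=Z$ has conditional variance at most $K/\lambda^2\le C$, and $\lambda\ge\sqrt m/(2\nu)\ge\sqrt L/C$.

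*The mean at levels H and D.* Put $\chi(u)=K\max_k|1-\varphi_k(u)|$. We have the identity
$$\operatorname{Im}(\varphi e^{\mathrm iy})=\sin y+\operatorname{Im}\varphi+\operatorname{Im}\{(\varphi-1)(e^{\mathrm iy}-1)\}.$$
Since $u\le\lambda/\sqrt m$, it gives, on $\Omega_s$,
$$|z-\bar X-B|\le\frac{\chi(u)+\lambda^2}{\sqrt m},\qquad B=\frac1\lambda\sum_k\operatorname{Im}\varphi_k,\qquad |B|\le\frac{\chi(u)}\lambda.\tag{A.5}$$
The same holds at the frequency $\tilde u$, with $\tilde\lambda$ in place of $\lambda$. We now bound $\chi$.

- In (S1), (A.1) and (A.2) give $\chi(u)\le C\lambda^2$.
- In (S2), $\varphi_k=|\phi_1|^2$, so the bound on $\rho$ gives $\chi(u)\le C\lambda^2$.
- In (S3), $\theta\le\Delta^{1-q/2}$, so $\chi(u)\le CKu^q\le C\Delta^{1+q/2}\le C\Delta^{3/2}$.

Thus $|B|\le C\sqrt\Delta$ in every case. The variable $B$ can be random only in class D. There $|B|\le C\Delta$, so we move it into the remainder and reset $B=0$. With Lemma 3(a), this proves (b).

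Next, $\chi(\tilde u)\le C\tilde\lambda^2$. In (S1) and (S3), this follows from $\theta\le1\le\tilde\lambda$. In (S2), it holds because $N=\tilde u/u$ is an integer, $\varphi_k$ is real and $1-\cos Ny\le N^2(1-\cos y)$. By (A.4) and (A.5), $\tilde Z$ has conditional variance at most $C$, and $|E(\tilde Z\mid\mathcal F)-z|\le C\sqrt L$ on $\Omega_s$.

*Proof of (a).* At every level, $\tilde Z$ is a sum of conditionally independent terms bounded by $C/\sqrt L$, with total variance at most $C$. Hence $E[\exp\{\pm\sqrt L(\tilde Z-z)\}\mid\mathcal F]\le e^{C_0L}$ on $\Omega_s$. Markov's inequality gives (a).

*Proof of (c).* In (S1) and (S2), the bounds above give $E(\xi^2\mid\mathcal F)\le C$. Take $\omega_s=1$, and use $\Phi(x)\le x^2$ and conditional independence. In (S3), take
$$\omega_s=1+\lambda^{-2}\sum_{k=s}^{s+4K-1}\{2-|\phi_{i,k}(u)|-|\phi_{j,k}(u)|\}.$$
The variance bound follows from (A.4). Also $\omega_s\le1+C\Delta^{-2}Ku^q\le C\Delta^{-1/2}$, and $\sum_s\omega_s\le n+4K\lambda^{-2}(\rho_i+\rho_j)\le Cn$.

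For independent centered variables and $1\le q\le2$, von Bahr and Esseen (1965) proved that $E|\sum d_k|^q\le2\sum E|d_k|^q$. Since $|\sin u(x_k+\eta_k)-\sin ux_k|\le u|\eta_k|$, this gives
$$E(|\xi|^q\mid\mathcal F)\le CK(u/\lambda)^q=C\theta\le C\Delta^{1-q/2}.$$
As $\Phi(x)\le\Delta^{q-2}|x|^q$, conditional independence yields $E\{\Phi(\xi_i\xi_j)\mid\mathcal F\}\le C$. ∎

**Proof of Proposition 1.** Write $Q_s=Q_{ij,s}$, $w=\mathbf 1\{|\tilde Z|\le c_T\sqrt L\}$ and $y=|z|w$. Then $V=Zw$ and $|V|\le|\xi|+y$.

*Step 1: the threshold.* Take $c_T\ge2C_0+8$. On $\Omega_s$, if $|z|>2c_T\sqrt L$, then Lemma 4(a) with $t=|z|/2$ gives $P(w=1\mid\mathcal F)\le2e^{-|z|/4}$. Therefore
$$E(y^2\mid\mathcal F)\le CL\quad\text{on }\Omega_s .$$
On $A_s$ we have $y\le|z|\le C(1+|G|)\le C\sqrt L$. Enlarging $c_T$, we may assume $|z|\le c_T\sqrt L/2$ there. Lemma 4(a) then gives $P(w=0\mid\mathcal F)\le\Delta^4$. By the Cauchy–Schwarz inequality,
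$$|E(V\mid\mathcal F)-z|\le(z^2+C\omega_s)^{1/2}\Delta^2\le C\Delta\quad\text{on }A_s.\tag{A.6}$$

*Step 2: one window.* The definition of $Q_s$ gives $Q_s^2\le\Phi(V_iV_j)$ and $|Q_s-V_iV_j|\le\Delta\Phi(V_iV_j)$. Moreover,
$$\Phi(V_iV_j)\le16\{\Phi(\xi_i\xi_j)+\xi_i^2y_j^2+y_i^2\xi_j^2+y_i^2y_j^2\}.$$
By conditional independence, Lemma 4(c) and Step 1, $E\{\Phi(V_iV_j)\mid\mathcal F\}$ is at most $C\omega_s\Psi_s$ on $A_s$, and at most $C\omega_sL^2$ on $\Omega_s$. On $\Omega_s$ we also have $E(|Q_s|\mid\mathcal F)\le E(|V_i|\mid\mathcal F)E(|V_j|\mid\mathcal F)\le C\omega_sL$. Define
$$\Pi_s=(\kappa_i\kappa_jG_iG_j+\kappa_iB_jG_i+\kappa_jB_iG_j)\mathbf 1_{A_s},\qquad N_s=\omega_s(\mathcal E\Psi_s+L\mathbf 1_{A_s^c})+\Delta^{-1}\mathbf 1_{\Omega_s^c}.$$
On $A_s$, use (A.6), Lemma 4(b) and $|B_iB_j|\le C\Delta$. On $\Omega_s\setminus A_s$, use the bounds just obtained. On $\Omega_s^c$, use $|Q_s|\le1/\Delta$. Together these give
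$$|E(Q_s\mid\mathcal F)-\Pi_s|\le CN_s,\qquad E(Q_s^2\mid\mathcal F)\le CN_s/\Delta .\tag{A.7}$$
By Lemma 3,
$$0\le N_s\le C/\Delta,\qquad E_sN_s\le C\omega_s\mathcal E.\tag{A.8}$$
Put $\Pi_s'=\Pi_s-\kappa_i\kappa_jS_s$. The $B$'s are nonrandom and $E_sG=0$, so Lemma 3 also gives
$$|\Pi_s'|\le CL,\qquad |E_s\Pi'_s|\le C\mathcal E,\qquad E_s(\Pi_s')^2\le C.\tag{A.9}$$

*Step 3: summation.* Split the windows into $4K$ groups according to $s$ modulo $4K$. A group $\mathcal P$ contains at most $m$ windows, with disjoint time intervals and disjoint observations. Put $W_{\mathcal P}=m+\sum_{s\in\mathcal P}\omega_s$, and note that $\ell/\Delta=m\Delta$.

Apply Lemma 1 in the price filtration. By (A.8) and (A.9),
$$\Bigl\|\sum_{\mathcal P}N_s\Bigr\|_\ell\le C\mathcal EW_{\mathcal P},\qquad \Bigl\|\sum_{\mathcal P}\Pi_s'\Bigr\|_\ell\le C(m\mathcal E+\sqrt{\ell m}+\ell L)\le C\mathcal EW_{\mathcal P}.$$
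Given $\mathcal F$, the $Q_s$ with $s\in\mathcal P$ are independent. Lemma 1(a) with $\mathcal G_0=\mathcal F$, together with (A.7), gives
$$\Bigl\|\sum_{\mathcal P}\{Q_s-E(Q_s\mid\mathcal F)\}\Bigr\|_\ell\le C\bigl(\sqrt{\ell\mathcal EW_{\mathcal P}/\Delta}+\ell/\Delta\bigr)\le C\mathcal EW_{\mathcal P}.$$
Since $\sum_{\mathcal P}W_{\mathcal P}\le Cn$, the triangle inequality, (A.7) and Lemma 3(c) yield
$$\Bigl\|\frac3{4n}\sum_sQ_s-\kappa_i\kappa_j\Gamma_{ij}\Bigr\|_\ell\le C\mathcal E .$$
At levels H and D this is the claim. At level I, divide by $\hat\kappa_i\hat\kappa_j\ge1/16$ and use Lemma 2(c). ∎

### A.3 Proof of Theorem 2

The notation of this subsection is local, and $c>0$ is a small constant.

*Step 1: reduction to one asset.* It suffices to construct two one-asset laws $P_0$ and $P_1$, each a model of class $\star$ or a mixture of such models. Their volatilities must be fixed numbers that differ by at least $d=c\Delta_\star$, and they must satisfy ${\rm KL}(P_1\|P_0)<\ell/4$.

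To see this, let $P^{(0)}=P_0^{\otimes p}$, and let $P^{(h)}$ replace its $h$th factor by $P_1$. The events $E_h=\{\|\hat\Gamma-\Gamma^{(h)}\|_{\max}<d/2\}$, $h=0,\dots,p$, are disjoint. Suppose that $P^{(h)}(E_h)\ge1-\delta$ for all $h$. Then $P^{(0)}(E_h)\le\delta/p$ for some $h\ge1$. The data-processing inequality gives
$${\rm KL}(P_1\|P_0)\ge(1-\delta)\ell-\log2\ge\ell/4,$$
a contradiction.

The volatilities and noise moments below are bounded by constants depending only on $\alpha$. Multiplying prices and noises by a small constant enforces the bounds involving $\nu$, and changes the separation only by a constant factor.

*Step 2: class I, and all classes when $\alpha\ge1$.* This is the Gaussian case of Gloter and Jacod (2001). Take standard normal noise, with volatility $1$ under $P_0$ and $1+d$ under $P_1$. The matrix $((k\wedge l)/n)_{k,l\le n}$ has eigenvalues
$$a_k=\Bigl\{4n\sin^2\frac{(2k-1)\pi}{4n+2}\Bigr\}^{-1}\le\frac{3n}{k^2}.$$
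Hence ${\rm KL}(P_1\|P_0)\le\frac{d^2}4\sum_k(1\wedge a_k)^2\le Cd^2\sqrt n\le Cc^2\ell$.

From now on, $q=2\alpha\in[1,2)$. If $\Lambda>1$, replace $\ell$ by the smaller value $n^{(2q-2)/(3q-2)}\ge1$, at which $\Lambda=1$. This leaves $\Delta_\star=1$ unchanged and only strengthens the required bound on the divergence. Put $\Delta=\Delta_\star$, $m=\ell/\Delta^2$ and $d=c\Delta\le1/2$. As in (A.2), $1\le m\le\sqrt n$, and $\theta=\Delta^{1-q/2}$ in class H.

*Step 3: class H.* Put
$$K=\lceil n/m\rceil\le2n/m,\qquad \pi=d/K,\qquad b=\sqrt{dK/n}\le1 .$$
Under $P_0$, let $X=W$ and $\epsilon_k=(b/\pi)\zeta_k$. The $\zeta_k$ are i.i.d., equal to $\pm1$ with probability $\pi/2$ each and to $0$ otherwise.

Under $P_1$, let $X=\sqrt{1-d}\,W$. Split the indices into at most $2m$ consecutive blocks of length at most $K$. On a block of length $k$, let $\mathsf g$ be the standard Gaussian measure on $\mathcal H=\{y\in\mathbb R^k:\sum y_l=0\}$, and put
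$$\beta_l(y)=K^{-1/2}(y_1+\dots+y_l),\qquad A=\{\max_l|\beta_l|\le1\},\qquad f=\mathbf 1_A/\mathsf g(A).$$
Under $\mathsf g$, $(\beta_l)$ is a sampled Brownian bridge multiplied by $\sqrt{k/K}$. Thus $\mathsf g(A)\ge1-2e^{-2}>1/2$, and $\|f\|^2\le2$ in $L^2(\mathsf g)$.

Draw $y$ from $f\,d\mathsf g$, independently of $W$ and across blocks. Given $y$, draw independent $\zeta_l\in\{-1,0,1\}$ with $P(\zeta_l=\pm1)=\frac\pi2(1\mp\beta_l)$, and set
$$\epsilon_l=b\beta_l+(b/\pi)\zeta_l .$$
Given the $y$'s, the noise variables are independent, centered and independent of the price. Also $|b\beta_l|\le1$, and
$$E|(b/\pi)\zeta_l|^q=d^{1-q/2}K^{(3q-2)/2}n^{-q/2}\le4d^{1-q/2}/\theta\le4 .$$
So $P_1$ is a mixture of models of class H, and $P_0$ belongs to class H.

Reveal both $\zeta$ and $U=Y-(b/\pi)\zeta$. This can only increase the divergence. Since $\beta$ vanishes at the end of each block, the increments of $U$ and the $\zeta$'s are independent across blocks. Under $P_1$, the increments of $\sqrt n\,U$ in a block form the vector $\sqrt{1-d}\,\xi+\sqrt d\,y$, with $\xi$ standard normal. Under $P_0$ they are standard normal.

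The component of this vector orthogonal to $\mathcal H$ is independent of everything else in the block. It contributes ${\rm KL}\{N(0,1-d)\|N(0,1)\}\le d^2$. The component in $\mathcal H$, jointly with $\zeta$, has likelihood ratio
$$T\Bigl[f\prod_l(1-\beta_l\zeta_l)\Bigr]=\sum_{S\subset\{1,\dots,k\}}(-1)^{|S|}\,T\Bigl[f\prod_{l\in S}\beta_l\Bigr]\prod_{l\in S}\zeta_l .$$
Here $TF(x)=\int F(\sqrt d\,x+\sqrt{1-d}\,x')\,\mathsf g(dx')$ is the Mehler operator. It multiplies Hermite polynomials of degree $t$ by $d^{t/2}$. Consequently:

- $f-1$ is even and has mean zero, so $\|Tf-1\|^2\le2d^2$;
- $f\beta_l$ is odd, so $\|T(f\beta_l)\|^2\le2d$;
- for every $S$, $\|T(f\prod_S\beta_l)\|^2\le2$.

Under $P_0$, the products $\prod_S\zeta_l$ are orthogonal, with second moments $\pi^{|S|}$. The $\chi^2$-divergence is therefore at most
$$2d^2+2K\pi d+2(e^{K\pi}-1-K\pi)\le6d^2 .$$
Using ${\rm KL}\le\chi^2$ and summing over the blocks, we obtain ${\rm KL}(P_1\|P_0)\le14md^2=14c^2\ell$.

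*Step 4: class D.* For $q=1$, the claim follows from Step 3, because $\Delta_{\rm D}=\Delta_{\rm H}=1$. Let $q>1$, $q'=q/(q-1)>q$ and $K=n/m$.

Under $P_1$, let $X=(1+d)W$, with no noise. Under $P_0$, let $X=W$ and define
$$v_0=0,\qquad v_k=(1-K^{-1})v_{k-1}+d\,(W_{k/n}-W_{(k-1)/n}),\qquad w_k=(1+|v_k|^{q'})^{-1}.$$
Given $W$, let the $\epsilon_k$ be independent, equal to $v_k$ with probability $w_k$ and to $-v_k|v_k|^{-q'}$ otherwise. Then
$$E(\epsilon_k\mid\mathcal F)=0,\qquad E(|\epsilon_k|^q\mid\mathcal F)\le w_k(|v_k|^q+1)\le2 .$$
So $P_0$ belongs to class D.

Put $U_k=W_{k/n}+v_k$. Then
$$U_k-U_{k-1}=(1+d)(W_{k/n}-W_{(k-1)/n})-\frac{v_{k-1}}K,$$
$$v_k=\Bigl(1-\frac1{(1+d)K}\Bigr)v_{k-1}+\frac d{1+d}(U_k-U_{k-1}).$$
The second recursion expresses $v_k$, and hence $w_k$, as a function of $U_1,\dots,U_k$. Let $P_U$ be the law of $U$ under $P_0$. By keeping only the event that $\epsilon_k=v_k$ for all $k$, we see that $P_0(dy)\ge\prod_kw_k(y)\,P_U(dy)$. Therefore
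$${\rm KL}(P_1\|P_0)\le{\rm KL}(P_1\|P_U)+\sum_kE_1|v_k(Y)|^{q'} .$$
Under $P_1$, $v_k(Y)$ is centered Gaussian with variance at most $(1+d)Kd^2/n\le2d^2/m$. The chain rule gives
$${\rm KL}(P_1\|P_U)=\sum_k\frac{n\,E_1v_{k-1}(Y)^2}{2(1+d)^2K^2}\le md^2=c^2\ell .$$
The identity $\Delta^{2q}=\Lambda$ is equivalent to $(\Delta^2/\sqrt\ell)^{q'}=\ell/n$. So, for a constant $C_q$ depending only on $q$,
$$\sum_kE_1|v_k(Y)|^{q'}\le C_q\,n(d/\sqrt m)^{q'}=C_qc^{q'}\ell .$$

In each of Steps 2–4, a sufficiently small $c$ makes the divergence less than $\ell/4$. ∎

### A.4 Proof of Theorem 3

Choose $c_V$ as in Lemma 2, and then $c_T$ as in Proposition 1. Choose $c_L$ to be $e$ times the constant in that proposition.

The estimate lies in $[-\nu,\nu]$, so we may assume $\Delta_\star<1/2$. Let $K^*$ be the smallest integer of the form $2^k\lceil\sqrt n\rceil$ for which $\Delta\ge\Delta_\star$. Since $\Delta_\star\ge\Delta_{\rm I}$, its value of $\Delta$ is at most $\sqrt2\Delta_\star<1$. Hence $K^*\in\mathcal K$.

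Fix $K\in\mathcal K$ with $K\ge K^*$. We claim that $P(\Gamma_{ij}\notin\mathcal I_K)\le4e^{-\ell}$. Say that a level is *inaccurate* if its estimate has error greater than $c_L\mathcal E(\Delta)$.

- *Class D.* By Lemma 2(a), level D fails to pass with probability at most $2e^{-\ell}$. By (S1), it is inaccurate with probability at most $e^{-\ell}$.
- *Class H.* Level H fails to pass with probability at most $2e^{-\ell}$, and is inaccurate with probability at most $e^{-\ell}$. For level D, the quantities $\rho_i$ and $\rho_j$ are nonrandom. Either (S3) holds, or Lemma 2(b) shows that level D passes with probability at most $e^{-\ell}$. In both cases, it passes and is inaccurate with probability at most $e^{-\ell}$.
- *Class I.* The same argument with (S2) applies to each of levels D and H. By (S1), level I is inaccurate with probability at most $e^{-\ell}$.

This proves the claim. Since $|\mathcal K|\le\log_2n$, with probability at least $1-4e^{-\ell}\log_2n$ every $\mathcal I_K$ with $K\ge K^*$ contains $\Gamma_{ij}$. On this event the procedure does not stop before it has intersected $\mathcal I_{K^*}$. Both $\hat\Gamma^{\rm ad}_{ij}$ and $\Gamma_{ij}$ then lie in $\mathcal I_{K^*}$, whose length is at most $2c_L\mathcal E(\sqrt2\Delta_\star)\le4c_L\mathcal E(\Delta_\star)$. ∎
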